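\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[nameinlink,capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}\xspace}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}\xspace}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\conf}{conf}
\DeclareMathOperator{\E}{\mathbb{E}}

\begin{document}

\title{\bf Simpler Deterministic Distributed Coloring\\ Through a Fixed Schedule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of Kuhn's theorem that $(\deg(v)+1)$-list
  coloring with a color space of size $\poly(\Delta)$ can be solved
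  deterministically in $2^{O(\sqrt{\log\Delta})}\cdot\log n$ rounds of
  the \CONGEST model. Kuhn's proof relies on defective colorings, and
  so does the simpler and faster rounding algorithm of Ghaffari and
  Kuhn. Ours needs neither defective colorings nor gradual rounding,
  and its only subroutine is Linial's $O(\Delta^2)$-coloring algorithm.

  Nodes pick their colors bit by bit, using the method of conditional
  expectations. The time at which a node picks its $t$-th bit is fixed
  in advance as the value at $t$ of a polynomial of degree
  $O(\sqrt{\log\Delta})$. Two neighbors thus decide simultaneously
  only $O(\sqrt{\log\Delta})$ times, and each such event costs a
  factor of $2$.
\end{abstract}

\section{Introduction and Related Work}
\label{sec:intro}

In the $(\deg(v)+1)$-list coloring problem, each node $v$ of an
$n$-node network $G=(V,E)$ of maximum degree $\Delta$ holds a list
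$L_v$ of more than $\deg(v)$ colors. Every node has to output a color
from its list so that adjacent nodes output different colors. The
problem includes $(\Delta+1)$-coloring, and a sequential greedy
algorithm always solves it. We are interested in the number of
communication rounds that a deterministic distributed algorithm needs,
in the \CONGEST model, where messages have $O(\log n)$ bits. Without
this bound on the messages, the model is called \LOCAL.

\paragraph{Early Work:}
Linial~\cite{Lin92} showed how to find an $O(\Delta^2)$-coloring in
$O(\log^* n)$ rounds. With randomness, $\Delta+1$ colors can be reached
in $O(\log n)$ rounds by letting the nodes repeatedly try random
available colors~\cite{Joh99}. For a long time, the best deterministic
bound in terms of $n$ was $2^{O(\sqrt{\log n})}$ in the \LOCAL
model~\cite{PS96}.

\paragraph{Recursive List Coloring:}
Kuhn~\cite{Kuh20} solved the list coloring problem in
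$2^{O(\sqrt{\log\Delta})}\cdot\log n$ \CONGEST rounds when the color
space has size $\poly(\Delta)$. His algorithm extends a scheme of
Barenboim and Elkin~\cite{BE11}. It splits the color space recursively
and computes a layering of the nodes, an edge orientation, and a
\emph{defective coloring}~\cite{Kuh09} for every split. (In a defective
coloring, a limited number of edges may be monochromatic.) The
recursion needs long lists, and it is therefore placed inside the
degree reduction framework of~\cite{Bar16,FHK16}, which again uses
defective colorings.

\paragraph{Derandomization and Rounding:}
Rozho\v{n} and Ghaffari~\cite{RG20} obtained polylogarithmic time in
the \LOCAL model through network decomposition. Bamberger, Kuhn, and
Maus~\cite{BKM20} carried this over to \CONGEST. They derandomize a
random color trial bit by bit, coordinating the choices within
clusters of small diameter. Ghaffari and Kuhn~\cite{GK21} replaced the
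clusters by a local rounding procedure, later generalized
in~\cite{FGG+23}, and reached $O(\log^2\Delta\cdot\log n)$ \CONGEST
rounds. This implies Kuhn's theorem, and it is the simplest earlier
proof of that theorem that we know. Further progress includes
$\tilde{O}(\log^{5/3}n)$ rounds in \LOCAL~\cite{GG24} and
$O(\sqrt{\Delta}+\log^* n)$ rounds for $(\Delta+1)$-coloring in
\CONGEST~\cite{FK26}.

\subsection{Contributions and Main Ideas}
\label{sec:contributions}

Our contribution is a simpler proof of the main theorem
of~\cite{Kuh20}.

\begin{theorem}[{\cite[Theorem 1.2]{Kuh20}}]\label{thm:main}
  On $n$-node graphs of maximum degree $\Delta$, every
  $(\deg(v)+1)$-list coloring instance whose color space has size
  $\poly(\Delta)$ can be solved deterministically in
  $2^{O(\sqrt{\log\Delta})}\cdot\log n$ rounds of the \CONGEST model.
\end{theorem}

\paragraph{Replacing Defective Colorings by a Fixed Schedule:}
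If all nodes try a random color from their lists, then each node has
less than one conflict in expectation. We derandomize this trial in
stages, one for each bit of a color. A stage is divided into time
slots, and each node fixes its bit in one of them by the method of
conditional expectations. The only obstacle is a \emph{tie}, that is,
an edge whose endpoints use the same slot and so cannot react to each
other.

Ghaffari and Kuhn compute a new defective coloring for each rounding
step, so that the ties of that step have small total weight. We allow
a stage to have arbitrarily many ties and only ask that \emph{each
edge} is tied in few stages. This requires no adaptation to the lists
or to the course of the algorithm. We read a node's color in Linial's
coloring as a polynomial $f_v$ of degree less than
$d=O(\sqrt{\log\Delta})$ and let the node use slot $f_v(t)$ in stage
$t$. An edge is then tied fewer than $d$ times. At a tie, we pretend
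that the two bits agree with probability $1/2$, which makes the two
decisions independent of each other. Since this underestimates a
conflict by a factor of at most $2$ per tie, the nodes end up with
fewer than $2^d$ conflicts on average. That is enough to color a
$2^{-O(d)}$-fraction of them.

\paragraph{Comparison with Earlier Proofs:}
None of the layerings, orientations, defective colorings, or degree
reductions of~\cite{Kuh20} appear in our proof. Compared
to~\cite{GK21}, we remove both technical components: the construction
of weighted average defective colorings, and the gradual rounding of
fractional labelings with its approximation errors. The first is
replaced by counting the roots of a polynomial. The second is not
needed, because every bit is fixed in a single step and our potential
never increases. The simplification has a price in speed: we obtain
the bound of \Cref{thm:main}, but not the better bound of~\cite{GK21}.

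The other ingredients are known. Narrowing down the color space step
by step is from~\cite{Kuh20}. Our potential is an edge-weighted form of
the degree to list size potential of~\cite{BKM20}, which is also used
in~\cite{GK21}. Both of these papers finish a trial, as we do, with an
independent set among the nodes with few conflicts. Taking conditional
expectations one color class at a time appears in~\cite{KS18,GK21}, and
the latter also charges a constant factor for an edge whose endpoints
act simultaneously. Polynomials with few common values are a standard
tool in distributed coloring~\cite{Lin92,Kuh09,Mau21}, and Chlamtac and
Farag\'o~\cite{CF94} used the same slot assignment for radio
transmissions. To our knowledge, the new step is to run the
derandomization on such a fixed schedule and to account for the ties
edge by edge.

\section{Model and Preliminaries}
\label{sec:prelim}

\paragraph{Notation and Communication Model:}
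We write $[k]=\set{1,\dots,k}$, and logarithms are binary. The nodes
have distinct $O(\log n)$-bit identifiers. In one round of the \CONGEST
model, a node computes locally and exchanges an $O(\log n)$-bit message
with each neighbor. As in~\cite{Kuh20}, the values $n$ and $\Delta$ and
the color space $\calC$ are known to all nodes. We only use $\Delta$ as
an upper bound on the degrees and may thus assume $\Delta\geq 2$.

\paragraph{Linial's Algorithm:}
We rely on one result from the literature.

\begin{theorem}[\cite{Lin92}]\label{thm:linial}
  There is a constant $\kappa$ for which the following holds. Given a
  graph of maximum degree at most $D\geq 1$ and a proper coloring of it
  with $m\leq\poly(n)$ colors, a proper coloring with $\kappa D^2$
  colors can be computed deterministically in $O(\log^* m)$ \CONGEST
  rounds.
\end{theorem}

\section{List Coloring on a Fixed Schedule}
\label{sec:coloring}

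In \Cref{sec:trial}, we define the schedule and use it to pick colors
with few conflicts. In \Cref{sec:iterate}, we repeat this procedure to
prove \Cref{thm:main}.

\subsection{Picking Colors with Few Conflicts}
\label{sec:trial}

We first apply \Cref{thm:linial} to the identifiers, which gives a
proper $\kappa\Delta^2$-coloring $\psi$ of $G$ in $O(\log^* n)$ rounds.
Every node sends its $\psi$-color to its neighbors. Let $d\geq 4$ be
the smallest integer with $2^{d^2}\geq\max\set{|\calC|,\kappa\Delta^2}$.
Then $d=O(\sqrt{\log\Delta})$ and $d^2\leq 2^d$. We write the colors of
$\calC$ as strings of $d^2$ bits.

Identify $[2^d]$ with the field of $2^d$ elements. Over this field,
there are $2^{d^2}$ polynomials of degree less than $d$, so we can
assign a different one to each $\psi$-color. Let $f_v$ be the
polynomial assigned to $\psi(v)$. For $t\in[d^2]$, call an edge
$\set{u,v}$ \emph{tied in stage $t$} if $f_u(t)=f_v(t)$. As $f_u-f_v$
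is a nonzero polynomial of degree less than $d$,
\begin{equation}\label{eq:ties}
  \text{every edge is tied in at most $d-1$ stages.}
\end{equation}

\begin{lemma}\label{lemma:trial}
  Let $U\subseteq V$, and assume that each $v\in U$ has a nonempty list
  $L_v\subseteq\calC$. In $O(d^2 2^d)$ deterministic \CONGEST rounds,
  the nodes $v\in U$ can pick colors $c_v\in L_v$ such that
  \[
    \sum_{v\in U}\conf(v)\ \leq\ 2^{d-1}\sum_{v\in U}\frac{|N(v)|}{|L_v|}.
  \]
  Here, $N(v)$ is the set of neighbors of $v$ in $U$, and $\conf(v)$ is
  the number of $u\in N(v)$ with $c_u=c_v$.
\end{lemma}
\begin{proof}
  In stage $t=1,\dots,d^2$, each node $v\in U$ picks the $t$-th bit of
  $c_v$. It maintains the set $A_v\neq\emptyset$ of colors in $L_v$ that
  match the bits it has picked so far. The two endpoints of each edge
  $\set{u,v}$ of $G[U]$ also maintain a weight $w_{uv}$. Initially,
  $A_v=L_v$ and $w_{uv}=1$. We will ensure that no stage increases the
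  potential
  \[
    \Phi:=\sum_{v\in U}\sum_{u\in N(v)}\frac{w_{uv}}{|A_v|}.
  \]

  Consider stage $t$, and let $A_v(y)$ be the set of colors in $A_v$
  whose $t$-th bit is $y$. Each node $v$ picks a bit $x_v$ with
  $A_v(x_v)\neq\emptyset$. At the end of the stage, $A_v$ is replaced by
  $A_v(x_v)$, and $w_{uv}$ is multiplied by
  \[
    \mu_{uv}(x_u,x_v):=
    \begin{cases}
      1/2 & \text{if $\set{u,v}$ is tied in stage $t$,}\\
      1   & \text{if it is not tied and $x_u=x_v$,}\\
      0   & \text{if it is not tied and $x_u\neq x_v$.}
    \end{cases}
  \]
  The new potential is therefore
  \begin{equation}\label{eq:newpotential}
    \Phi'=\sum_{v\in U}\sum_{u\in N(v)}
    w_{uv}\cdot\frac{\mu_{uv}(x_u,x_v)}{|A_v(x_v)|}.
  \end{equation}

  Suppose first that the bits are independent and random, with
  $\Pr[x_v=y]=|A_v(y)|/|A_v|$. Whether or not the edge is tied, we have
  $\mu_{uv}(x_u,0)+\mu_{uv}(x_u,1)=1$, and so
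  \[
    \E\left[\frac{\mu_{uv}(x_u,x_v)}{|A_v(x_v)|}\,\middle|\,x_u\right]
    =\sum_{y:\,A_v(y)\neq\emptyset}\frac{\mu_{uv}(x_u,y)}{|A_v|}
    \leq\frac{1}{|A_v|}.
  \]
  Hence $\E[\Phi']\leq\Phi$.

  We now fix the bits deterministically. Each node $v$ sends the numbers
  $|A_v(0)|$ and $|A_v(1)|$ to its neighbors. Then come $2^d$ slots of
  one round each, and $v$ picks and announces $x_v$ in slot $f_v(t)$.
  Let $\Phi'_v$ be the sum of those terms of \eqref{eq:newpotential}
  that depend on $x_v$. Among the bits $y$ with $A_v(y)\neq\emptyset$,
  node $v$ picks one that minimizes
  \[
    \E\big[\Phi'_v \,\big|\, \text{the bits of earlier slots},\ x_v=y\big].
  \]
  It can compute this value, which depends only on the weights and ties
  of its own edges, its own sets, and the messages it has received.

  No term of \eqref{eq:newpotential} depends on two bits of the same
  slot. Indeed, a term of a tied edge depends on only one bit, because
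  $\mu_{uv}$ is constant, and the endpoints of any other edge use
  different slots. Thus $\Phi'$ is the sum of the $\Phi'_v$ over the
  nodes $v$ of the current slot and of terms that this slot does not
  affect, and each $\Phi'_v$ is affected only by $v$'s own choice. A
  minimum is at most an average, so the slot does not increase the
  conditional expectation of any $\Phi'_v$, nor that of $\Phi'$. After
  the last slot, we therefore have $\Phi'\leq\Phi$.

  After the last stage, $A_v=\set{c_v}$ for all $v\in U$. If two
  neighbors have $c_u=c_v$, then their bits agreed in every stage, and
  \eqref{eq:ties} gives $w_{uv}\geq 2^{-(d-1)}$. The final potential is
  thus at least $2^{-(d-1)}\sum_v\conf(v)$. The initial potential is
  $\sum_v|N(v)|/|L_v|$, which proves the inequality. There are $d^2$
  stages of $2^d+1$ rounds, and each message has
  $O(d^2)=O(\log\Delta)$ bits.
\end{proof}

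\subsection{From Few Conflicts to a Proper Coloring}
\label{sec:iterate}

It remains to let many nodes keep the color they picked, and to repeat.

\begin{proof}[\bf Proof of \Cref{thm:main}]
  Let $U$ be the set of uncolored nodes, initially $V$. Whenever a node
  gets its final color, its neighbors delete that color from their
  lists. Every $v\in U$ thus always has more colors in its list than
  neighbors in $U$.

  In one iteration, we apply \Cref{lemma:trial} to $U$ and obtain
  $\sum_{v\in U}\conf(v)\leq 2^{d-1}|U|$. At least half of the nodes of
  $U$ then have $\conf(v)\leq 2^d$. Let $H$ be the graph on these nodes
  that consists of the edges $\set{u,v}\in E$ with $c_u=c_v$. Its
  maximum degree is at most $2^d$. Starting from $\psi$,
  \Cref{thm:linial} colors $H$ with $O(4^d)$ colors in
  $O(\log^*\Delta)$ rounds. We go through these color classes one by
  one, and a node $v$ takes $c_v$ as its final color unless one of its
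  neighbors in $H$ has already taken its own. The nodes that get colored
  form a maximal independent set of $H$. The partial coloring of $G$
  therefore stays proper, and the number of newly colored nodes is at
  least $\frac{|U|/2}{2^d+1}\geq|U|/2^{d+2}$.

  Consequently, $U$ is empty after $O(2^d\log n)$ iterations. Each of
  them takes $O(d^2 2^d+\log^*\Delta+4^d)=O(4^d)$ rounds. Including the
  computation of $\psi$, the number of rounds is
  $O(\log^* n+8^d\log n)=2^{O(\sqrt{\log\Delta})}\cdot\log n$.
\end{proof}

\end{document}
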